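\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hyp}{\mathbb{H}^2}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Hitchin representations and right-angled hexagons]{Hitchin representations over real closed fields\\ and right-angled hexagons}
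\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 30F60, 14P10}

\begin{document}

\begin{abstract}
A theorem of Flamm states that, over a real closed field $\F\supseteq\R$, a representation of a closed surface group into $\PSL(n,\F)$ is conjugate to a Hitchin representation exactly when it has an equivariant positive limit map. We give a short proof, which needs neither coordinates on the Hitchin component nor representations of non-closed surfaces.

We tile the surface by right-angled hexagons and extend the sides of each lifted hexagon to twelve points at infinity. By cutting convex polygons in two, we show that a flag-valued map which is positive on each of these twelve-point sets is positive on their union. Positivity thereby becomes a finite condition, and the theorem follows from the classical real case by the Tarski--Seidenberg principle.
\end{abstract}

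\maketitle

\section{Introduction}

Throughout, $\Gamma$ is the fundamental group of a closed, connected, oriented surface $S$ of genus $g\geq 2$, and $n\geq 2$ is an integer. The Hitchin component \cite{Hit} is a component of the $\PSL(n,\R)$-character variety of $\Gamma$ that generalizes Teichm\"uller space. Being semi-algebraic, it has points over every real closed field $\F\supseteq\R$. By work of Brumfiel \cite{Bru} and Burger--Iozzi--Parreau--Pozzetti \cite{BIPP}, such points make up its real spectrum compactification. Flamm characterized them as follows.

\begin{theorem}[{\cite[Theorem 1.1]{Fla}}]\label{thm:main}
For every real closed field $\F\supseteq\R$ and every representation $\rho\colon\Gamma\to\PSL(n,\F)$, the following are equivalent:
\begin{enumerate}
\item some $\PGL(n,\F)$-conjugate of $\rho$ is $\F$-Hitchin;
\item $\rho$ is $\F$-positive.
\end{enumerate}
\end{theorem}

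The purpose of this article is to give a simpler proof. We begin with the two notions being compared. Write $\chi$ for the space of $\PSL(n,\R)$-conjugacy classes of reductive representations $\Gamma\to\PSL(n,\R)$.

\begin{definition}
Compose the holonomy of a hyperbolic structure on $S$ with the irreducible representation $\PSL(2,\R)\to\PSL(n,\R)$. The component of $\chi$ containing the result is the \emph{Hitchin component} $\Hit(S,n)$. A representation into $\PSL(n,\F)$ is \emph{$\F$-Hitchin} if its class belongs to the $\F$-extension $\Hit(S,n)_\F$; see Section~\ref{sec:rag}.
\end{definition}

A hyperbolic structure on $S$ gives an action of $\Gamma$ on $\Hyp$ and on the oriented circle $\Sph=\partial\Hyp$. Up to orientation-preserving conjugacy, the action on $\Sph$ does not depend on the structure, so we are free to choose a convenient one. Let $\Fix(S)\subset\Sph$ consist of the fixed points of the non-trivial elements of $\Gamma$, and let $\Flag(\F^n)$ be the set of full flags in $\F^n$.

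\begin{definition}
A map from a subset of $\Sph$ to $\Flag(\F^n)$ is \emph{positive} if the image of each cyclically ordered triple or quadruple of distinct points is positive (Definition~\ref{def:pos}). A representation $\rho\colon\Gamma\to\PSL(n,\F)$ is \emph{$\F$-positive} if there is a $\rho$-equivariant positive map $\Fix(S)\to\Flag(\F^n)$. No continuity is required.
\end{definition}

Over $\R$, the equivalence of the two notions is a classical result of Labourie and Fock--Goncharov (Theorem~\ref{thm:real}). Its transfer to $\F$ is obstructed by the fact that positivity consists of infinitely many conditions. This does not matter for (1)$\implies$(2), where the conditions can be transferred one at a time. For (2)$\implies$(1), they have to be replaced by finitely many.

To do so, we choose the hyperbolic structure so that $S$ is tiled by $4g-4$ right-angled hexagons, four around each vertex (Section~\ref{sec:tiling}). The edges of the lifted tiling of $\Hyp$ form complete geodesics, which we call \emph{walls}. For $K\subseteq\Hyp$, put
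\[
\Lambda(K)=\{\text{endpoints of the walls that meet }K\},\qquad \Lambda=\Lambda(\Hyp)\subset\Fix(S).
\]
If $P$ is a hexagon of the tiling, then $\Lambda(P)$ has twelve points. The new ingredient of our proof is the following local-to-global principle.

\begin{theorem}\label{thm:local}
If a map $\xi\colon\Lambda\to\Flag(\R^n)$ is positive on $\Lambda(P)$ for every hexagon $P$, then it is positive.
\end{theorem}

Along with Theorem~\ref{thm:main} we obtain an explicit finite criterion. Let $P_1,\dots,P_{4g-4}$ represent the $\Gamma$-orbits of hexagons.

\begin{corollary}\label{cor:finite}
Conditions \textup{(1)} and \textup{(2)} of Theorem~\ref{thm:main} are equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item there is a $\rho$-equivariant map $\Lambda\to\Flag(\F^n)$ that is positive on each of $\Lambda(P_1),\dots,\Lambda(P_{4g-4})$.
\end{enumerate}
\end{corollary}

\subsection*{Methods}
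We know of two earlier proofs of Theorem~\ref{thm:main}, and we share with them the plan of finding a finite criterion and transferring it.

Flamm \cite{Fla} uses the Bonahon--Dreyer parametrization \cite{BD}. This requires showing that $\F$-positive representations are positively hyperbolic, checking the closed leaf equalities and inequalities over $\F$, and recovering a representation from its coordinates along a spiralling lamination.

Flamm--Tholozan--Wang--Zhang \cite{FTWZ} prove a more general theorem, for all $\Theta$-positive structures. Their cutting and gluing lemma reduces positivity on $S$ to that of one quadruple together with positivity on the complement of a simple closed curve. The latter is again an infinite condition, and belongs to the theory for non-closed surfaces that they develop over real closed fields.

Our pieces are compact polygons, and each carries only finitely many flags. The reduction to a finite condition is then an induction in which two finite positive configurations are glued at each step. It rests on one geometric fact: through a given point there is only one perpendicular to a given geodesic. No eigenvalue estimate is needed, and nothing is proved over $\F$ except by transfer.

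We import three results: the Tarski--Seidenberg principle, the description of positive tuples of real flags by totally positive matrices, and the real case of the theorem. No result of \cite{Fla} or \cite{FTWZ} is used. The following ideas, however, are not ours.
\begin{itemize}
\item The easy implication (1)$\implies$(2) is proved as in \cite{Fla}.
\item Lemma~\ref{lem:glue} is a form of the triangulation criterion of Fock--Goncharov \cite{FG}; see also \cite[\S3.3]{BCL}. The one-sided limits of Lemma~\ref{lem:limit} also go back to \cite{FG}, and are used in \cite{GLW,FTWZ}. We include proofs of both lemmas.
\item Bowen--Series \cite{BS} and Adler--Flatto \cite{AF} used tilings whose edges form complete geodesics, and the endpoints of those geodesics, to code Fuchsian groups. The claim in the proof of Theorem~\ref{thm:local} is a case of the Helly property familiar from right-angled Coxeter groups.
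\item For surfaces with boundary, Burelle--Treib \cite{BT} describe positive representations by finite ping-pong configurations.
\end{itemize}

\subsection*{Organization}
Sections~\ref{sec:rag} and~\ref{sec:pos} collect what we need about real algebraic geometry and positivity. Theorem~\ref{thm:local} is proved in Section~\ref{sec:hex}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:finite} in Section~\ref{sec:proof}.

\section{Real algebraic geometry}\label{sec:rag}

A subset $X\subseteq\R^d$ is \emph{semi-algebraic} if it is defined by a finite Boolean combination of polynomial inequalities. The solutions of the same inequalities in $\F^d$ form its \emph{$\F$-extension} $X_\F$. A map is semi-algebraic if its graph is, and it is extended to $\F$ by extending its graph. Below, \emph{first-order} refers to the language of ordered fields with real parameters.

\begin{theorem}[Tarski--Seidenberg, {\cite[\S5.2]{BCR}}]\label{thm:TS}
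Let $\F\supseteq\R$ be real closed. A first-order sentence is true over $\R$ if and only if it is true over $\F$. A first-order formula defines a semi-algebraic set $X$ over $\R$, and it defines $X_\F$ over $\F$.
\end{theorem}

We view $\PGL(n,\F)$ as a matrix group through its action by conjugation on $n\times n$ matrices, and $\PSL(n,\F)$ as the image of $\SL(n,\F)$. A representation is encoded by the images of a fixed finite generating set of $\Gamma$, and a flag by the orthogonal projections onto its subspaces. We may thus quantify over group elements, representations and flags. For fixed $\gamma\in\Gamma$, the relation $\rho(\gamma)E=E'$ is a first-order formula in $\rho,E,E'$.

The semi-algebraic structure of $\chi$ comes from a semi-algebraic map $\pi$ on the set of reductive representations whose fibres are the conjugacy classes \cite{RS,BIPP}. The class of a representation $\rho$ over $\F$ is $\pi_\F(\rho)$. The connected component $\Hit(S,n)$ is semi-algebraic \cite[Theorem 2.4.5]{BCR}, and hence so is the set
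\[
\cH=\pi^{-1}(\Hit(S,n))
\]
of real Hitchin representations. By Theorem~\ref{thm:TS}, extension commutes with taking preimages. So the $\F$-Hitchin representations are exactly the points of $\cH_\F$.

\section{Positivity}\label{sec:pos}

\subsection{Positive tuples of flags}
Write $E^{(a)}$ for the $a$-dimensional subspace of a flag $E$. Flags $E_1,\dots,E_k$ are \emph{transverse} if $\sum_i E_i^{(a_i)}=\F^n$ whenever $\sum_i a_i=n$. For each flag $E$ choose generators $e^{(a)}$ of the lines $\bigwedge^aE^{(a)}$, and for $a+b+c=n$ set
\[
[a,b,c]_{EFG}=e^{(a)}\wedge f^{(b)}\wedge g^{(c)}\in\textstyle\bigwedge^n\F^n\cong\F .
\]
The \emph{triple ratios} (for $a,b,c\geq1$ with $a+b+c=n$) and \emph{double ratios} (for $1\leq a<n$) of transverse flags are
\begin{align*}
T_{abc}(E,F,G)&=\frac{[a+1,b,c-1]\,[a,b-1,c+1]\,[a-1,b+1,c]}{[a-1,b,c+1]\,[a,b+1,c-1]\,[a+1,b-1,c]},\\
D_a(E,F,G,H)&=-\frac{[a,n-a-1,1]_{EFG}\,[a-1,n-a,1]_{EFH}}{[a,n-a-1,1]_{EFH}\,[a-1,n-a,1]_{EFG}},
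\end{align*}
where all brackets in the first line have subscript $EFG$.

\begin{definition}\label{def:pos}
A transverse triple is \emph{positive} if all its triple ratios are positive. A transverse quadruple $(E,F,G,H)$ is \emph{positive} if $(E,F,G)$ and $(E,G,H)$ are positive and $D_a(E,G,F,H)>0$ for all $a$.
\end{definition}

These conditions are $\PGL(n,\F)$-invariant, and they are given by first-order formulas that do not depend on $\F$.

\subsection{Total positivity}
In this subsection the field is $\R$. Let $U$ be the group of upper triangular unipotent matrices. Let $E^+$ and $E^-$ be the flags defined by the standard basis in increasing and in decreasing order. The group $U$ fixes $E^+$, and the map $u\mapsto uE^-$ is injective on $U$.

Let $U_{\geq0}\subset U$ be the closed set where all minors are non-negative. Let $U_{>0}\subset U_{\geq 0}$ be the set where each minor is positive, unless it vanishes identically on $U$. The principal minors of elements of $U$ equal $1$. So, by the Cauchy--Binet formula, each minor of a product in $U_{\geq0}$ is at least the corresponding minor of any factor. Hence
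\begin{equation}\label{eq:semigroup}
U_{\geq0}\,U_{>0}\,U_{\geq0}\subseteq U_{>0}.
\end{equation}

We call \emph{cones} the semigroups $tU_{>0}t^{-1}$, where $t=\operatorname{diag}(t_1,\dots,t_n)$ is invertible. Positive diagonal matrices normalize $U_{>0}$, so a cone depends only on the signs of the ratios $t_a/t_{a+1}$. These are the signs of the entries just above the diagonal in any element of the cone. Therefore \emph{two cones that meet are equal}.

\begin{theorem}[{\cite[Theorem 1.2, \S5, \S9]{FG}; see also \cite[\S3.2, \S3.3]{BCL}}]\label{thm:normal}
Let $x_0,\dots,x_k\in\Sph$ be distinct and cyclically ordered, with $k\geq2$. A map $\xi\colon\{x_0,\dots,x_k\}\to\Flag(\R^n)$ is positive if and only if there are $h\in\GL(n,\R)$ and $v_2,\dots,v_k\in U_{>0}$ with
\[
\bigl(h\xi(x_0),\dots,h\xi(x_k)\bigr)=\bigl(E^+,\;E^-,\;v_2E^-,\;\dots,\;v_2\cdots v_kE^-\bigr).
\]
\end{theorem}

We will use this in the following form. The choice of a point $p\in\Sph$ turns the cyclic order into a linear order on $\Sph\setminus\{p\}$.

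\begin{lemma}\label{lem:cone}
Let $A\subseteq\Sph$ have at least three points, let $p\in A$, and let $\xi\colon A\to\Flag(\R^n)$ satisfy $\xi(p)=E^+$. Then $\xi$ is positive if and only if $\xi(x)=u(x)E^-$ for a map $u\colon A\setminus\{p\}\to U$ whose \emph{increments} $u(x)^{-1}u(y)$, $x<y$, all lie in one cone.
\end{lemma}

\begin{proof}
An element of $\GL(n,\R)$ fixing $E^+$ has the form $wt$ with $w\in U$ and $t$ diagonal. Applying it to $\xi$ replaces $u(x)$ by $wt\,u(x)\,t^{-1}$, and thus conjugates the increments by $t$. For finite $A$ the lemma is therefore a restatement of Theorem~\ref{thm:normal}. The general case follows, because any two finite subsets lie in a third and cones that meet are equal.
\end{proof}

We write $[a,b]$ for the closed arc of $\Sph$ running from $a$ to $b$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $a,b,c\in A\subseteq\Sph$ be distinct and cyclically ordered. If $\xi\colon A\to\Flag(\R^n)$ is positive on $(A\cap[a,b])\cup\{c\}$ and on $A\cap[b,a]$, then it is positive.
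\end{lemma}

\begin{proof}
We may assume $\xi(a)=E^+$. Lemma~\ref{lem:cone}, with $p=a$, gives a cone for each of the two sets. Both cones contain $u(b)^{-1}u(c)$, so they coincide. Every remaining increment $u(x)^{-1}u(y)$ has $x<b<y$. It is the product of $u(x)^{-1}u(b)$ and $u(b)^{-1}u(y)$, and so lies in the same cone.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\rho\colon\Gamma\to\PSL(n,\R)$ be a representation and $A\subseteq\Sph$ a non-empty $\Gamma$-invariant set. If there is a $\rho$-equivariant positive map $\xi\colon A\to\Flag(\R^n)$, then $\rho$ is $\R$-positive.
\end{lemma}

\begin{proof}
The set $A$ is dense, since $\Gamma$ acts minimally on $\Sph$. For $x\in\Sph$, let $\xi^+(x)$ be the limit of $\xi(y)$ as $y\in A\setminus\{x\}$ decreases to $x$. We show that these limits exist and that $\xi^+$ is positive. As $\Gamma$ preserves the orientation, $\xi^+$ is then equivariant, and its restriction to $\Fix(S)$ is the required map.

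Given cyclically ordered points $x_1,\dots,x_k$, choose $p,o\in A$ such that $p,o,x_1,\dots,x_k$ are distinct and cyclically ordered. By Lemma~\ref{lem:cone}, after a change of basis we have $\xi(p)=E^+$ and $\xi(y)=u(y)E^-$ for $y\neq p$, where $u(o)=\Id$ and all increments lie in $U_{>0}$. For $o<y<z$ in $A$, the matrices
\[
u(y)\qquad\text{and}\qquad u(z)-u(y)=u(y)\bigl(u(y)^{-1}u(z)-\Id\bigr)
\]
have non-negative entries. So, as $y$ decreases to $x_i$, the entries of $u(y)$ are monotone and bounded below. Hence $u(y)$ converges to some $u_i\in U$, and $\xi^+(x_i)=u_iE^-$.

For $i<j$, pick $y,z\in A$ with $x_i<y<z<x_j$ and write
\[
u_i^{-1}u_j=\bigl(u_i^{-1}u(y)\bigr)\bigl(u(y)^{-1}u(z)\bigr)\bigl(u(z)^{-1}u_j\bigr).
\]
The middle factor is in $U_{>0}$. The outer factors are limits of increments, so they are in $U_{\geq0}$. By \eqref{eq:semigroup}, $u_i^{-1}u_j\in U_{>0}$. Lemma~\ref{lem:cone} now shows that $\xi^+$ is positive on $\{x_1,\dots,x_k\}$.
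\end{proof}

\subsection{The real case}
Call an element of $\PSL(n,\F)$ \emph{loxodromic} if a lift has an eigenbasis $w_1,\dots,w_n\in\F^n$ with eigenvalues $|\lambda_1|>\dots>|\lambda_n|$. Its \emph{stable flag} then consists of the subspaces $\langle w_1,\dots,w_a\rangle$. Both notions are first-order.

\begin{theorem}[{\cite[Theorem 1.4]{Lab}, \cite[Theorems 1.14 and 1.15]{FG}}]\label{thm:real}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] Let $\rho\in\cH$. Then $\rho(\gamma)$ is loxodromic for each non-trivial $\gamma\in\Gamma$, and sending the attracting fixed point of $\gamma$ to the stable flag of $\rho(\gamma)$ defines a $\rho$-equivariant positive map $\Fix(S)\to\Flag(\R^n)$.
\item[\textup{(ii)}] Every $\R$-positive representation has a $\PGL(n,\R)$-conjugate in $\cH$.
\end{enumerate}
\end{theorem}

Some accounts of (ii) ask for a continuous positive map on all of $\Sph$. Over $\R$ this makes no difference; see \cite[Theorem 7.2]{FG} or \cite{GLW}.

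\section{Right-angled hexagons}\label{sec:hex}

\subsection{The tiling}\label{sec:tiling}
Two copies of the regular right-angled hyperbolic hexagon, glued along three alternate sides, form a pair of pants. Its three boundary geodesics have the same length, and each carries two antipodal vertices. Glue $2g-2$ such pairs of pants according to a pants decomposition of $S$, matching vertices with vertices. This gives a hyperbolic structure on $S$, tiled by $4g-4$ hexagons with four right angles at each vertex.

Each edge continues straight into another edge, so the edges form finitely many closed geodesics. The walls are the lifts of these geodesics to $\Hyp$. They have the following properties.
\begin{itemize}
\item The family of walls is locally finite and cuts $\Hyp$ into compact hexagons.
\item Two distinct walls that meet are perpendicular.
\item The set $\Lambda$ is a finite union of $\Gamma$-orbits in $\Fix(S)$.
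\end{itemize}
The walls meeting a closed hexagon $P$ are the six that extend its sides.

\subsection{From local to global positivity}
By a \emph{half-plane} we mean a closed half-plane bounded by a wall. A \emph{block} is a compact intersection of half-planes that has non-empty interior.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We first note that every closed disc $B$ lies in a block, namely the intersection $K$ of all half-planes containing $B$. Indeed, a wall that misses $B$ misses the interior of $K$. So only finitely many walls meet this interior. They cut it into finitely many convex pieces, each contained in a hexagon, and hence $K$ is compact. Thus every finite subset of $\Lambda$ lies in $\Lambda(K)$ for some block $K$.

It remains to show that $\xi$ is positive on $\Lambda(K)$ for every block $K$. We use induction on the number of walls meeting the interior of $K$. If there is none, then $K$ lies in a hexagon and the hypothesis applies. Otherwise, such a wall $\ell$ cuts $K$ into two blocks $K_1$ and $K_2$. By induction, $\xi$ is positive on $\Lambda(K_1)$ and on $\Lambda(K_2)$.

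\smallskip
\noindent\emph{Claim. A wall $m$ that meets both $K$ and $\ell$ meets $K\cap\ell$.}

\smallskip
If not, then $m\neq\ell$, and $m$ crosses $\ell$ at a point $q\notin K$. One of the half-planes defining $K$ omits $q$; let $s$ be its boundary wall. Each of $\ell$ and $m$ contains both $q$ and a point of $K$. So each is distinct from $s$ and meets $s$, and is therefore perpendicular to $s$. But only one perpendicular to $s$ passes through $q$. This contradiction proves the claim.

\smallskip
Label the endpoints $a,b$ of $\ell$ so that the arc $[a,b]$ is on the side of $K_1$. Both points belong to $\Lambda(K_1)\cap\Lambda(K_2)$. By the claim, a wall that meets $K$ either meets both $K_1$ and $K_2$, or lies entirely on one side of $\ell$. Hence
\[
\Lambda(K)\cap[a,b]\subseteq\Lambda(K_1),\qquad \Lambda(K)\cap[b,a]\subseteq\Lambda(K_2).
\]
An endpoint of the segment $K\cap\ell$ is a boundary point of $K$, so it lies on a wall bounding one of the half-planes that define $K$. This wall is not $\ell$, because $\ell$ meets the interior of $K$. It therefore crosses $\ell$ and has an endpoint $c$ in the interior of $[b,a]$. As it meets $K_1$, we have $c\in\Lambda(K_1)$. Lemma~\ref{lem:glue}, applied to $A=\Lambda(K)$, shows that $\xi$ is positive on $\Lambda(K)$.
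\end{proof}

\begin{remark}
The proof applies to any tiling of $\Hyp$ by compact right-angled polygons whose edges form complete geodesics. With the right-angled fundamental $(8g-4)$-gon of \cite{AF}, the condition in Corollary~\ref{cor:finite} becomes the positivity of a single $(16g-8)$-tuple of flags.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove (1)$\implies$(2)$\implies$(3)$\implies$(1), which also gives Corollary~\ref{cor:finite}.

\begin{proof}[Proof of \textup{(1)}$\implies$\textup{(2)}]
For each $x\in\Fix(S)$ choose $\gamma_x\in\Gamma$ with attracting fixed point $x$. Write $\xi_\rho(x)$ for the stable flag of $\rho(\gamma_x)$, when this element is loxodromic. For fixed $x\in\Fix(S)$, fixed $\gamma\in\Gamma$, and a fixed cyclically ordered triple or quadruple $(x_i)$ in $\Fix(S)$, each of the following is a first-order sentence:
\begin{itemize}
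\item for all $\rho\in\cH$, the element $\rho(\gamma_x)$ is loxodromic;
\item for all $\rho\in\cH$, we have $\xi_\rho(\gamma x)=\rho(\gamma)\xi_\rho(x)$;
\item for all $\rho\in\cH$, the tuple $(\xi_\rho(x_i))$ is positive.
\end{itemize}
They are true over $\R$ by Theorem~\ref{thm:real}(i), and hence over $\F$ by Theorem~\ref{thm:TS}. So for $\rho\in\cH_\F$ the map $\xi_\rho$ is defined on $\Fix(S)$, equivariant and positive. For $h\in\PGL(n,\F)$, the map $h\xi_\rho$ is positive and equivariant for $h\rho h^{-1}$.
\end{proof}

\begin{proof}[Proof of \textup{(2)}$\implies$\textup{(3)}]
Restrict the positive equivariant map to $\Lambda$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}$\implies$\textup{(1)}]
Suppose first that $\F=\R$, and let $\xi$ be as in (3). By equivariance, $\xi$ is positive on $\Lambda(P)$ for every hexagon $P$. It is then positive on $\Lambda$ by Theorem~\ref{thm:local}. So $\rho$ is $\R$-positive by Lemma~\ref{lem:limit}, and has a conjugate in $\cH$ by Theorem~\ref{thm:real}(ii).

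Next we check that (3) is a first-order condition on $\rho$, given by the same formula over every $\F$. Let $z_1,\dots,z_r$ represent the $\Gamma$-orbits in $\Lambda$, and let $\eta_i$ generate the cyclic stabilizer of $z_i$. Through $\xi(\gamma z_i)=\rho(\gamma)E_i$, the $\rho$-equivariant maps $\xi\colon\Lambda\to\Flag(\F^n)$ correspond to the tuples of flags $(E_1,\dots,E_r)$ with $\rho(\eta_i)E_i=E_i$ for all $i$. Write each of the finitely many points of $\Lambda(P_1)\cup\dots\cup\Lambda(P_{4g-4})$ in the form $\gamma z_i$. Then (3) asserts the existence of such flags $E_1,\dots,E_r$ for which finitely many prescribed triples and quadruples of flags $\rho(\gamma)E_i$ are positive.

Consequently, the statement
\begin{center}
\emph{every representation satisfying \textup{(3)} has a $\PGL(n)$-conjugate in $\cH$}
\end{center}
is a first-order sentence. We have shown that it is true over $\R$, so it is true over $\F$ by Theorem~\ref{thm:TS}. Since $\cH_\F$ is the set of $\F$-Hitchin representations, this completes the proof.
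\end{proof}

\begin{thebibliography}{FTWZ}

\bibitem[AF]{AF}
R.~Adler and L.~Flatto, \emph{Geodesic flows, interval maps, and symbolic dynamics}, Bull. Amer. Math. Soc. (N.S.) \textbf{25} (1991), 229--334.

\bibitem[BCL]{BCL}
M.~Bridgeman, R.~Canary and F.~Labourie, \emph{Simple length rigidity for Hitchin representations}, Adv. Math. \textbf{360} (2020); arXiv:1703.07336.

\bibitem[BCR]{BCR}
J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real algebraic geometry}, Ergeb. Math. Grenzgeb. (3), vol.~36, Springer, 1998.

\bibitem[BD]{BD}
F.~Bonahon and G.~Dreyer, \emph{Parameterizing Hitchin components}, Duke Math. J. \textbf{163} (2014), 2935--2975.

\bibitem[BIPP]{BIPP}
M.~Burger, A.~Iozzi, A.~Parreau and M.~B.~Pozzetti, \emph{The real spectrum compactification of character varieties}, preprint, 2023.

\bibitem[Bru]{Bru}
G.~W.~Brumfiel, \emph{The real spectrum compactification of Teichm\"uller space}, Contemp. Math. \textbf{74} (1988), 51--75.

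\bibitem[BS]{BS}
R.~Bowen and C.~Series, \emph{Markov maps associated with Fuchsian groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 153--170.

\bibitem[BT]{BT}
J.-P.~Burelle and N.~Treib, \emph{Schottky presentations of positive representations}, arXiv:1807.05286.

\bibitem[FG]{FG}
V.~Fock and A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006), 1--211.

\bibitem[Fla]{Fla}
X.~Flamm, \emph{Real spectrum compactification of Hitchin components, Weyl chamber valued lengths, and dual spaces}, arXiv:2208.13611.

\bibitem[FTWZ]{FTWZ}
X.~Flamm, N.~Tholozan, T.~Wang and T.~Zhang, \emph{Positive representations over real closed fields}, arXiv:2601.05102.

\bibitem[GLW]{GLW}
O.~Guichard, F.~Labourie and A.~Wienhard, \emph{Positivity and representations of surface groups}, arXiv:2106.14584.

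\bibitem[Hit]{Hit}
N.~J.~Hitchin, \emph{Lie groups and Teichm\"uller space}, Topology \textbf{31} (1992), 449--473.

\bibitem[Lab]{Lab}
F.~Labourie, \emph{Anosov flows, surface groups and curves in projective space}, Invent. Math. \textbf{165} (2006), 51--114.

\bibitem[RS]{RS}
R.~W.~Richardson and P.~J.~Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. (2) \textbf{42} (1990), 409--429.

\end{thebibliography}

\end{document}
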